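# Chains of PPT channels lose their entanglement after polylogarithmically many steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The PPT-squared conjecture is false, which leaves the question of how far entanglement can travel along a chain of PPT channels on $M_d$. The best known uniform bound is $2(d-1)$ steps, exponential in the number of qubits. We prove that the concurrence of every input is halved every $O(\log^2 d)$ steps. Hence any composition of $O(\log^2 d\,\log(d/\delta))$ PPT channels is $\delta$-close in diamond norm to an entanglement-breaking channel. The result holds for all channels with a one-copy undistillable Choi matrix, and it survives postselection. It therefore covers entanglement swapping along any chain of bound entangled states. The proof has a parallel in Størmer's link between definite sets, commutativity and separability.

## 1. Introduction

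Størmer [1] studies separability through the duality between bipartite states and linear maps. Separable states correspond to entanglement-breaking (EB) maps. States with positive partial transpose (PPT) correspond to maps that are completely positive and completely copositive. He also shows that the definite set $\{a=a^*:\phi(a^2)=\phi(a)^2\}$ of a unital EB map has abelian image, and that a positive map with abelian range gives a separable state. We study compositions of maps, which [1] does not consider.

### Previous results

Christandl conjectured that the composition of two PPT maps is EB (see [2]). This was disproved in 2026 [3]. The following is known about longer chains.

- Powers of a fixed PPT channel approach the EB maps [4]. Some power is EB if the channel is unital [5] or faithful [6], and in fact always [7]. These results give no rate that is uniform in the channel.
- Any composition of $2(d-1)$ PPT maps on $M_d$ is EB. This is due to Turturean and Bao [8]; see also Liu and Qiao [9]. I know these two preprints through Lee [10]. The underlying fact is that two PPT maps break entanglement with a qubit, so by [2] they lower the Schmidt number by one. This is the best uniform bound I know, for exact or approximate entanglement breaking.
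- Two PPT channels destroy all secret key [11], although entanglement can remain.
- For one-copy undistillable maps, two maps suffice when $d=3$ [12]. This class contains all bound entangled states, including those with negative partial transpose [13].

These results leave open whether PPT links on $q$ qubits can carry a non-negligible amount of entanglement for a number of steps exponential in $q$. We show that they cannot: the decay length is $O(q^2)$.

### New results

All spaces are finite dimensional and logarithms are natural. A *channel* is a completely positive trace-preserving map. A map $\Phi$ is *2-copositive* if
$$
\begin{pmatrix}P&Q\\ Q^*&R\end{pmatrix}\ge0\quad\Longrightarrow\quad
\begin{pmatrix}\Phi(P)&\Phi(Q^*)\\ \Phi(Q)&\Phi(R)\end{pmatrix}\ge0 .
$$
Every PPT map is 2-copositive. A completely positive map is 2-copositive exactly when its Choi matrix is *one-copy undistillable*, meaning that its partial transpose is nonnegative on vectors of Schmidt rank at most two.

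For a bipartite vector $v$ with Schmidt coefficients $s_1\ge s_2\ge\cdots$, and a bipartite $\rho\ge0$, put
$$
c(v)=\Big(\sum_{i<j}s_i^2s_j^2\Big)^{1/2},\qquad
\mathcal C(\rho)=\min\Big\{\sum_i c(v_i):\ \rho=\sum_i v_iv_i^*\Big\}.
$$
This is half the concurrence of [14]. It vanishes exactly on separable operators.

**Theorem 1.** There is an absolute constant $C$ with the following property. Let $\Phi_s$ be a 2-copositive channel from $B_{s-1}$ to $B_s$, for $s=1,\dots,t$. Suppose that $\dim B_s\le d$ for $0\le s\le t$, where $d\ge2$. Let $\dim A\geq 2$, and put
$$k=\min(\dim A,d),\qquad \ell=\lceil C\log k\,\log d\rceil .$$
For every state $\rho_0$ on $A\otimes B_0$, the state $\rho_t=(\mathrm{id}\otimes\Phi_t\cdots\Phi_1)(\rho_0)$ satisfies
$$
\mathcal C(\rho_t)\le 2^{-\lfloor t/\ell\rfloor}\,\mathcal C(\rho_0),
\qquad
\min_{\tau\text{ separable state}}\|\rho_t-\tau\|_1\le 2^{1-\lfloor t/\ell\rfloor}.
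$$

The channels may all be different. No unitality, faithfulness or spectral gap is assumed. In the two corollaries,
$$\delta_t=2^{1-\lfloor t/\ell_d\rfloor},\qquad \ell_d=\lceil C\log^2d\rceil,$$
and $\Delta$ denotes the completely depolarizing channel.

**Corollary 2 (channels).** Let $\Theta=\Phi_t\cdots\Phi_1$ be as in Theorem 1. If $d^2\delta_t\le p\le1$, then $(1-p)\Theta+p\Delta$ is EB. In particular, $O(\log^2d\,\log(d/\delta))$ steps bring $\Theta$ within diamond distance $\delta$ of an EB channel.

**Corollary 3 (entanglement swapping).** For $s=1,\dots,t$, let $\omega_s$ be a one-copy undistillable state on $L_s\otimes R_s$, with local dimensions at most $d$. For $s<t$, let $M_s\ge0$ act on $R_s\otimes L_{s+1}$. Put
$$
\omega=\operatorname{tr}_{R_1L_2\cdots R_{t-1}L_t}\big[(M_1\otimes\cdots\otimes M_{t-1})(\omega_1\otimes\cdots\otimes\omega_t)\big].
$$
If $\omega\neq0$, then $\omega/\operatorname{tr}\omega$ is within $\delta_t$ of a separable state in trace norm, however small $\operatorname{tr}\omega$ is.

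For example, if each link consists of $q$ copies of a fixed bound entangled state, the decay length is $O(q^2)$.

The main step is an inequality for a single channel. Write $I(A{:}B)$ for the quantum mutual information.

**Theorem 4.** Let $\rho$ be a state on $A\otimes B$. Let $\Phi$ be a 2-copositive channel from $B$ to $B'$, let $n=\dim B'$, and let $\rho'=(\mathrm{id}\otimes\Phi)(\rho)$. If $I(A{:}B)_\rho-I(A{:}B')_{\rho'}\le\varepsilon$, then
$$
\mathcal C(\rho')\le19\,(\varepsilon\log n)^{1/6}.
$$

### Scope

The improvement from linear to polylogarithmic length concerns entanglement breaking up to an exponentially decaying error. I do not improve the zero-error bound $2(d-1)$. The proof gives $C=4\cdot10^{11}$, which is not optimized, so the gain is asymptotic in $d$.

Removing the dependence on $d$ altogether would prove that a fixed number of PPT channels is always exactly EB, which is open. Indeed, PPT channels are closed under tensor products, and the distance of $\rho^{\otimes m}$ from the separable states tends to its maximum whenever $\rho$ is entangled [15].

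### Method

If a channel loses no mutual information, a certain family of operators attains equality in the Schwarz inequality. Copositivity then forces commutativity, as it does for multiplicative domains in [1, 5]. Commutativity gives separability. We make each implication quantitative, losing only a logarithm of the dimension.

Section 3 borrows complex interpolation from recoverability theory [16]. Section 4 adapts the entropy argument of correlation rounding [17, 18], with a measurement modelled on stochastic localization [19].

## 2. Preliminaries

For finite families of matrices, write $\langle X,Y\rangle=\sum_j\operatorname{tr}X_j^*Y_j$ and $\|X\|^2=\langle X,X\rangle$. In particular, an unmarked matrix norm is the Hilbert–Schmidt norm.

Call a family $(N_j)$ *doubly contractive* if $\sum_j N_j^*N_j\le I$ and $\sum_j N_jN_j^*\le I$. For such a family and any matrix $X$,
$$
\sum_j\|N_jX\|^2\le\|X\|^2,\qquad \sum_j\|XN_j\|^2\le\|X\|^2. \tag{1}
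$$

We use four elementary properties of $\mathcal C$.

**(C1)** $\mathcal C$ is homogeneous and subadditive. By Carathéodory's theorem and compactness, the minimum is attained and $\mathcal C$ is lower semicontinuous. On states, $\mathcal C\le1/\sqrt2$.

**(C2)** Channels on $B$ do not increase $\mathcal C$. Indeed,
$$c(v)=\big(\tfrac12[(\operatorname{tr}\tau)^2-\operatorname{tr}\tau^2]\big)^{1/2},\qquad \tau=\operatorname{tr}_Bvv^*.$$
This function of $\tau\ge0$ is concave and homogeneous. The reduced operators of the Kraus branches of $v$ sum to $\tau$.

**(C3)** If $D$ acts on $A$ and has singular values $1,\theta,\dots,\theta$ with $\theta\le1$, then
$$\mathcal C\big((D\otimes I)\rho(D\otimes I)^*\big)\le\theta\,\mathcal C(\rho).$$
This holds because $c(v)$ is the Hilbert–Schmidt norm of the second exterior power of the coefficient matrix of $v$, and $\Lambda^2D$ has operator norm $\theta$.

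**(C4)** The distance from $v$ to the product vectors is $q(v)=(\sum_{j\ge2}s_j^2)^{1/2}$, and
$$
\tfrac1{\sqrt2}\|v\|\,q(v)\le c(v)\le\|v\|\,q(v).
$$
The lower bound follows from $\sum s_i^4\le s_1^2\|v\|^2$. If $u$ is the leading unit Schmidt product vector, then $\|vv^*-\|v\|^2uu^*\|_1=2\|v\|q(v)$. So every state $\rho$ is within $2\sqrt2\,\mathcal C(\rho)$ of a separable state in trace norm.

## 3. Small information loss gives an almost abelian family

Let $(e_j)$ be the matrix units on $A$. Write an operator on a tensor product with $A$ as $X=\sum_je_j\otimes X_j$, and identify it with the family $(X_j)$. Then
$$\sum_j X_j^*X_j=\operatorname{tr}_AX^*X,\qquad \sum_j X_jX_j^*=\operatorname{tr}_AXX^*.$$

**Proposition 5.** In the setting of Theorem 4, suppose that $\rho$ and $\rho'$ are invertible and that $0<\varepsilon\le1/16$. Put
$$\sigma=\operatorname{tr}_A\rho',\qquad \psi=\sigma^{1/2},\qquad \gamma=172\,\varepsilon .$$
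There is an operator $Y=\sum_je_j\otimes Y_j$ with $Y^*Y=\rho'$ and the following property. Let $(H_\alpha)$ list the Hermitian real and imaginary parts of all the $Y_j$. Then there are Hermitian matrices $Z_\alpha$ such that
$$
\begin{gathered}
\sum_\alpha H_\alpha^2=\sigma,\qquad \sum_\alpha Z_\alpha^2\le I,\qquad
\sum_\alpha\|H_\alpha-Z_\alpha\psi\|^2\le\gamma,\\
\sum_{\alpha,\beta}\operatorname{tr}(H_\alpha Z_\beta H_\alpha Z_\beta)\ge1-\gamma .
\end{gathered}\tag{2}
$$

*Proof.* We write $\Phi$ also for $\mathrm{id}\otimes\Phi$. Put $b=\operatorname{tr}_A\rho$, $\ \omega=I\otimes b$ and $\omega'=I\otimes\sigma$. For real $y$ define
$$
Q^y=\omega^{iy}\rho^{1/2-iy},\qquad
Y^y=\omega'^{\,iy}\rho'^{\,1/2-iy},\qquad
N^y=\omega'^{-1/2}\,\Phi(\omega^{1/2}Q^y)\,\omega'^{-1/2}.
$$
We omit $y$ when it is fixed. Then $Y^*Y=\rho'$, $\|Y\|=1$, and
$$
\sum_jQ_j^*Q_j=b,\qquad \sum_jY_j^*Y_j=\sum_jY_jY_j^*=\sigma. \tag{3}
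$$

**Step 1: the two Schwarz inequalities.** Let $L_e$ be Kraus operators of $\Phi$. For an operator $R$ on $B$, let $W(R)$ be the block column with entries $RL_e^*\psi^{-1}$. Then
$$W(R)^*W(R')=\psi^{-1}\Phi(R^*R')\psi^{-1}.$$
Put $W_0=W(b^{1/2})$ and $W_j=W(Q_j)$. Then $W_0$ is an isometry, $\sum_jW_j^*W_j=I$, and $N_j=W_0^*W_j$.

For a complex vector $g$, write $Q_g=\sum_j g_jQ_j$, and likewise $N_g$, $W_g$ and $Y_g$. Apply 2-copositivity to
$$\begin{pmatrix}b&b^{1/2}Q_g\\ Q_g^*b^{1/2}&Q_g^*Q_g\end{pmatrix}\ge0$$
and take a Schur complement. This gives
$$
N_gN_g^*\le W_g^*W_g. \tag{4}
$$
Also $N_j^*N_j\le W_j^*W_j$. Hence $N^y$ is doubly contractive for every $y$.

**Step 2: choosing $y$.** The entire function
$$
G(z)=\operatorname{tr}\big[\rho'^{\,z}\omega'^{-z}\,\Phi(\omega^z\rho^{1-z})\big]
$$
is bounded on the strip $0\le\operatorname{Re}z\le\frac12$. We have $G(0)=1$ and
$$
-G'(0)=\operatorname{tr}\rho(\log\rho-\log\omega)-\operatorname{tr}\rho'(\log\rho'-\log\omega')
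=I(A{:}B)_\rho-I(A{:}B')_{\rho'}\le\varepsilon .
$$
Channels contract the trace norm, so $|G(iy)|\le1$. On the other boundary line,
$$G(\tfrac12+iy)=\langle Y^y,N^y\psi\rangle,$$
which has modulus at most $1$ by (1).

Let $h(z)=2-\operatorname{Re}G(z)-\operatorname{Re}G(\bar z)$ and $m=\inf_yh(\frac12+iy)$. The function $h$ is bounded and harmonic on the strip, and nonnegative on its boundary. By the maximum principle, $h(z)\ge2m\operatorname{Re}z$. Differentiating along the real axis at $0$ gives $m\le\varepsilon$.

Fix $y$ with $h(\frac12+iy)\le2\varepsilon$, and put $\kappa=2\sqrt\varepsilon\le\frac12$. For both signs we then have
$$\operatorname{Re}\langle Y^{\pm y},N^{\pm y}\psi\rangle\ge1-\kappa^2/2 .$$

Write $Y=Y^y$ and $N=N^y$. The real-linear isometry $X\mapsto\omega'^{\,iy}X^*\omega'^{-iy}$ sends $Y^{-y}$ to $Y$. It sends $N^{-y}$ to a doubly contractive family $M$, and it sends $N^{-y}\psi$ to $\psi M$. Thus
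$$
\operatorname{Re}\langle Y,N\psi\rangle\ge1-\kappa^2/2,\qquad
\operatorname{Re}\langle Y,\psi M\rangle\ge1-\kappa^2/2. \tag{5}
$$

**Step 3: $N$ almost commutes with $\psi$.** By (1), the families $N\psi$, $\psi N$, $M\psi$ and $\psi M$ have norm at most $1$. By (5), $\|N\psi+\psi M\|\ge2-\kappa^2$. Squaring and using cyclicity of the trace gives
$$
\operatorname{Re}\langle\psi N,M\psi\rangle=\operatorname{Re}\langle N\psi,\psi M\rangle\ge1-2\kappa^2 .
$$
So $U=\psi N-M\psi$ and $V=N\psi-\psi M$ both have norm at most $2\kappa$. We also obtain
$$
\|N\psi\|^2\ge1-\kappa^2,\qquad\|\psi N\|^2\ge1-4\kappa^2. \tag{6}
$$

In an eigenbasis of $\psi$, with eigenvalues $\psi_a>0$,
$$
(\psi_a-\psi_{a'})(N_j)_{aa'}=\frac{\psi_a(U_j)_{aa'}-\psi_{a'}(V_j)_{aa'}}{\psi_a+\psi_{a'}} .
$$
Therefore $\|\psi N-N\psi\|^2\le\|U\|^2+\|V\|^2\le8\kappa^2$. Together with (5), this gives
$$
\|Y-N\psi\|\le\kappa,\qquad\|Y-\psi N\|\le4\kappa. \tag{7}
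$$

**Step 4: $N$ almost commutes with $Y$.** By (4), $\|N_g^*Y_g\|^2\le\|W_gY_g\|^2$. Average over a standard complex Gaussian vector $g$. Since $\sum_{j,l}\|W_jY_l\|^2=1$, Wick's formula gives
$$
\Big\|\sum_jN_j^*Y_j\Big\|^2+\sum_{j,l}\|N_j^*Y_l\|^2
\le2-\frac12\sum_{j,l}\|W_jY_l-W_lY_j\|^2 .
$$
The first term on the left is at least $1-\kappa^2$: pair $\sum_j N_j^*Y_j$ with the unit vector $\psi$ and use (5). The second equals $\|\psi N\|^2$ by (3), so it is at least $1-4\kappa^2$. Rearranging and applying the contraction $W_0^*$, we get
$$
\sum_{j,l}\|N_jY_l-N_lY_j\|^2\le10\kappa^2 .
$$

Now compare the four doubly indexed families
$$
(N_jY_l),\qquad(N_lY_j),\qquad(N_l\psi N_j),\qquad(Y_lN_j).
$$
By the last estimate, (1) and (7), the successive distances are at most $\sqrt{10}\,\kappa$, $4\kappa$ and $\kappa$. So the first and last families are within $9\kappa$ of each other. By (3), their norms are $\|N\psi\|$ and $\|\psi N\|$. Hence (6) gives
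$$
\sum_{j,l}\operatorname{Re}\langle N_jY_l,Y_lN_j\rangle\ge\tfrac12(2-5\kappa^2-81\kappa^2)=1-\gamma. \tag{8}
$$

**Step 5: Hermitian parts.** Let $(Z_\alpha)$ list the real and imaginary parts of the $N_j$, in the same order as $(H_\alpha)$. For every matrix $X$,
$$
\sum_\alpha H_\alpha XH_\alpha=\frac12\sum_j(Y_jXY_j^*+Y_j^*XY_j),
$$
and the same identity relates $Z$ to $N$. Taking $X=I$ gives the first two statements in (2). The two identities also show that the last sum in (2) equals the left side of (8). Finally, by the parallelogram law and (7),
$$
\sum_\alpha\|H_\alpha-Z_\alpha\psi\|^2=\tfrac12\big(\|Y-N\psi\|^2+\|Y-\psi N\|^2\big)\le\tfrac{17}2\kappa^2\le\gamma .\qquad\square
$$

## 4. Measuring an almost abelian family

The next bound does not depend on the number of operators in the family.

**Proposition 6.** Let $\sigma=\psi^2$, with $\psi>0$, be a state on $\mathbb C^n$, where $n\ge2$. Suppose that Hermitian matrices $H_\alpha,Z_\alpha$ $(1\le\alpha\le m)$ satisfy (2) for some $\gamma>0$. Then there are finitely many matrices $K_\lambda$ with $\sum_\lambda K_\lambda^*K_\lambda=I$, and real numbers $z_{\lambda\alpha}$, such that
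$$
\sum_{\lambda,\alpha}\|K_\lambda(H_\alpha-z_{\lambda\alpha}\psi)\|^2\le30\,(\gamma\log n)^{1/3}.
$$

*Proof.* If $\gamma\log n>1$, take a single operator $K=I$ and $z=0$. So assume $\gamma\log n\le1$.

Put $X_\alpha=H_\alpha\psi^{-1}$. Then $\sum_\alpha X_\alpha^*X_\alpha=I$ and $\sum_\alpha X_\alpha\sigma X_\alpha^*=\sigma$. For $g\in\{\pm1\}^m$ let
$$
X_g=\sum_\alpha g_\alpha X_\alpha,\qquad Z_g=\sum_\alpha g_\alpha Z_\alpha,\qquad K_g=2^{-(m+1)/2}(I+X_g).
$$
We have $\sum_gK_g^*K_g=I$ and $\sum_gK_g\sigma K_g^*=\sigma$. Thus $(K_g)$ is a measurement that preserves $\sigma$ on average.

We repeat this measurement. For a word $\lambda=(g^1,\dots,g^s)$, put
$$K_\lambda=K_{g^s}\cdots K_{g^1},\qquad \psi_\lambda=K_\lambda\psi,\qquad p_\lambda=\|\psi_\lambda\|^2 .$$
Let $\mathbb E_s$ denote expectation over the unit matrix $\varphi=\psi_\lambda/\sqrt{p_\lambda}$, where $\lambda$ has length $s$ and probability $p_\lambda$. Then $\mathbb E_s\,\varphi\varphi^*=\sigma$.

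**Step 1: a correlation that survives many measurements.** Give the Hermitian matrices the inner product $(O,O')=\operatorname{tr}(\psi O\psi O')$. Define
$$
\mathcal T(O)=\sum_\alpha X_\alpha^*OX_\alpha,\qquad
\mathcal E(O)=\sum_gK_g^*OK_g=\tfrac12\big(O+\mathcal T(O)\big).
$$
Since $(O,\mathcal TO')=\sum_\alpha\operatorname{tr}(OH_\alpha O'H_\alpha)$, the map $\mathcal T$ is self-adjoint. It is also unital and completely positive, so its spectrum lies in $[-1,1]$. The spectrum of $\mathcal E$ therefore lies in $[0,1]$.

Let $a_s=\sum_\alpha(Z_\alpha,\mathcal E^sZ_\alpha)$. By (2) and Cauchy–Schwarz,
$$
1-\gamma\le\sum_\alpha(Z_\alpha,\mathcal TZ_\alpha)\le a_0\le\sum_\alpha\operatorname{tr}\sigma Z_\alpha^2\le1 .
$$
So $a_0-a_1\le\gamma/2$. Since $1-x^s\le s(1-x)$ on $[0,1]$, the spectral theorem gives $a_s\ge1-(s+1)\gamma$.

On the other hand,
$$
a_s=\mathbb E_s\sum_\alpha\langle Z_\alpha\varphi,\varphi Z_\alpha\rangle,
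\qquad
\mathbb E_s\sum_\alpha\|(X_\alpha-Z_\alpha)\varphi\|^2=\sum_\alpha\|H_\alpha-Z_\alpha\psi\|^2\le\gamma .
$$
Cauchy–Schwarz now gives
$$
\mathbb E_s\sum_\alpha\operatorname{Re}\langle X_\alpha\varphi,\varphi Z_\alpha\rangle\ge1-(s+1)\gamma-\sqrt\gamma. \tag{9}
$$

**Step 2: covariance costs entropy.** Fix a matrix $\varphi$ with $\|\varphi\|=1$. Put
$$
\tau=\varphi^*\varphi,\qquad\tau_g=\varphi^*K_g^*K_g\varphi,\qquad\pi_g=\operatorname{tr}\tau_g,
$$
so that $\sum_g\tau_g=\tau$. With $S$ the von Neumann entropy, let
$$
\chi(\varphi)=S(\tau)-\sum_g\pi_gS(\tau_g/\pi_g).
$$
Define the real numbers
$$z_\alpha(\varphi)=\operatorname{Re}\langle\varphi,X_\alpha\varphi\rangle,\qquad w_\alpha(\varphi)=\operatorname{tr}\tau Z_\alpha .$$
We claim that
$$
\sum_\alpha\operatorname{Re}\langle X_\alpha\varphi,\varphi Z_\alpha\rangle-\sum_\alpha z_\alpha w_\alpha\le\sqrt{8\chi(\varphi)}. \tag{10}
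$$

The number $\chi(\varphi)$ is the relative entropy of $\bigoplus_g\tau_g$ with respect to $\bigoplus_g\pi_g\tau$. Measure the observable $\bigoplus_gZ_g$ in these two states. Call the outcome $f$, and call its two distributions $\mu$ and $\nu$.

Since $\sum_gg_\alpha K_g^*K_g=\frac12(X_\alpha+X_\alpha^*)$, the left side of (10) equals $\mathbb E_\mu f-\mathbb E_\nu f$.

Next we bound the second moments. With $g$ uniform, the terms of odd degree in $g$ average to zero, so
$$
\mathbb E_\mu f^2=\sum_g\|K_g\varphi Z_g\|^2=\tfrac12\mathbb E_g\|\varphi Z_g\|^2+\tfrac12\mathbb E_g\|X_g\varphi Z_g\|^2 .
$$
The first expectation is at most $1$. The second is at most
$$
\Big\|\sum_\alpha X_\alpha\varphi Z_\alpha\Big\|^2+2\sum_{\alpha,\beta}\|X_\alpha\varphi Z_\beta\|^2\le3 .
$$
Here we used that the block row $(X_\alpha\varphi)$ has Hilbert–Schmidt norm $1$, and that the block column $(Z_\alpha)$ has operator norm at most $1$. Thus $\mathbb E_\mu f^2\le2$. The same computation for $\varphi\otimes\varphi$, $X_\alpha\otimes I$ and $I\otimes Z_\alpha$ gives $\mathbb E_\nu f^2\le2$.

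By the Hellinger bound and data processing,
$$\sum_f\big(\sqrt{\mu(f)}-\sqrt{\nu(f)}\big)^2\le D(\mu\|\nu)\le\chi(\varphi).$$
Factoring $\mu-\nu=(\sqrt\mu+\sqrt\nu)(\sqrt\mu-\sqrt\nu)$ and applying Cauchy–Schwarz, we obtain
$$
|\mathbb E_\mu f-\mathbb E_\nu f|\le\Big(\sqrt{\mathbb E_\mu f^2}+\sqrt{\mathbb E_\nu f^2}\Big)\sqrt{\chi(\varphi)}\le\sqrt{8\chi(\varphi)} .
$$
This proves (10).

**Step 3: stopping.** By definition,
$$\mathbb E_s\chi(\varphi)=\mathbb E_sS(\varphi^*\varphi)-\mathbb E_{s+1}S(\varphi^*\varphi).$$
These entropies lie in $[0,\log n]$. So for each integer $r\ge1$ there is an $s<r$ with $\mathbb E_s\chi\le(\log n)/r$. For this $s$, (9), (10) and Jensen's inequality give
$$
\mathbb E_s\sum_\alpha z_\alpha w_\alpha\ge1-\eta,\qquad
\eta=r\gamma+\sqrt\gamma+\sqrt{8(\log n)/r}.
$$

Since $\sum_\alpha z_\alpha^2\le\sum_\alpha\|X_\alpha\varphi\|^2=1$, we have
$$\sum_\alpha\|\varphi Z_\alpha-z_\alpha\varphi\|^2\le2-2\sum_\alpha z_\alpha w_\alpha .$$
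For words of length $s$, set $z_{\lambda\alpha}=z_\alpha(\psi_\lambda/\sqrt{p_\lambda})$, or $0$ if $p_\lambda=0$. Taking expectations gives
$$
\sum_{\lambda,\alpha}\|K_\lambda(\psi Z_\alpha-z_{\lambda\alpha}\psi)\|^2\le2\eta .
$$
Taking adjoints in (2) gives $\sum_{\lambda,\alpha}\|K_\lambda(H_\alpha-\psi Z_\alpha)\|^2\le\gamma$. The sum in the proposition is therefore at most $2\gamma+4\eta$.

Put $x=\gamma\log n\le1$ and choose $r=\lceil x^{-2/3}\log n\rceil$. Then $r\gamma\le x^{1/3}+\gamma$ and $\gamma\le x/\log2\le1.45\,x$. Hence
$$
2\gamma+4\eta\le\big[2.9+4(1+1.45+1.21+2.83)\big]x^{1/3}\le30\,x^{1/3}.\qquad\square
$$

## 5. Proofs of the main results

### Proof of Theorem 4

The claim is trivial if $n=1$ or $\varepsilon\ge1/16$. Otherwise, mix $\rho$ with a small multiple of the maximally mixed state, and mix $\Phi$ with a small multiple of $\Delta$. This preserves 2-copositivity. Mutual information is continuous and $\mathcal C$ is lower semicontinuous. We may therefore assume that $\rho$ and $\rho'$ are invertible and that $0<\varepsilon\le1/16$.

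Apply Propositions 5 and 6. Combine the two real numbers belonging to each $Y_j$ into a complex number $\zeta_{\lambda j}$, and put $\zeta_\lambda=\sum_j\zeta_{\lambda j}e_j$. Using $\|U+iV\|^2\le2\|U\|^2+2\|V\|^2$, we obtain
$$
\sum_\lambda\big\|(I\otimes K_\lambda)Y-\zeta_\lambda\otimes K_\lambda\psi\big\|^2
\le60\,(172\,\varepsilon\log n)^{1/3}\le19^2(\varepsilon\log n)^{1/3}. \tag{11}
$$

Let $a$ and $b$ run over orthonormal bases of $A$ and $B'$. The vectors $v_{\lambda ab}=Y^*(a\otimes K_\lambda^*b)$ satisfy
$$\sum_{\lambda,a,b}v_{\lambda ab}v_{\lambda ab}^*=Y^*Y=\rho'.$$
The left side of (11) is the sum of their squared distances from the product vectors $\zeta_\lambda^*a\otimes\psi K_\lambda^*b$. By (C4) and Cauchy–Schwarz,
$$
\mathcal C(\rho')\le\Big(\sum\|v_{\lambda ab}\|^2\Big)^{1/2}\Big(\sum q(v_{\lambda ab})^2\Big)^{1/2}\le19\,(\varepsilon\log n)^{1/6}.\qquad\square
$$

### Proof of Theorem 1

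Take $C=4\cdot10^{11}>2\cdot76^6$. Let $\Xi$ be the composition of any $\ell$ consecutive channels, tensored with the identity on $A$. We show that $\Xi$ halves $\mathcal C$.

**A uniform bound.** For a pure input state, the mutual information starts at no more than $2\log k$ and stays nonnegative. So one of the $\ell$ channels lowers it by at most $2(\log k)/\ell$. By Theorem 4, the state just after that channel has
$$\mathcal C\le19\,(2\log k\,\log d/\ell)^{1/6}\le\tfrac14 .$$
By (C2), the remaining channels preserve this bound. By homogeneity,
$$
\mathcal C\big(\Xi(vv^*)\big)\le\tfrac14\|v\|^2\qquad\text{for every vector }v. \tag{12}
$$

**A relative bound.** We claim that
$$
\mathcal C\big(\Xi(vv^*)\big)\le\tfrac12c(v). \tag{13}
$$
Let $s_1$ be the largest Schmidt coefficient of $v$, and let $q=q(v)$.

- If $q=0$, the output is a product operator and both sides vanish.
- If $q\ge s_1$, then $q\ge\|v\|/\sqrt2$. So $c(v)\ge\|v\|^2/2$ by (C4), and (12) gives (13).
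- If $0<q<s_1$, put $\theta=q/s_1$. Let $D$ act on $A$ as $1$ on the leading Schmidt vector and as $\theta$ on its orthogonal complement. The vector $v'=(D^{-1}\otimes I)v$ has $\|v'\|^2=2s_1^2$. Conjugation by $D\otimes I$ commutes with $\Xi$. Hence (C3) and (12) give
$$
\mathcal C\big(\Xi(vv^*)\big)\le\tfrac14\theta\|v'\|^2=\tfrac12s_1q\le\tfrac12c(v).
$$

This proves (13). Applying it to an optimal decomposition gives $\mathcal C(\Xi(\rho))\le\frac12\mathcal C(\rho)$ for every state $\rho$. Iterate over $\lfloor t/\ell\rfloor$ blocks, and use (C2) for the channels left over. This gives the first inequality of the theorem. The second follows from (C4) and $\mathcal C(\rho_0)\le1/\sqrt2$. $\square$

### Proof of Corollary 2

Let $J$ be the normalized Choi state of $\Theta$. It acts on a space of dimension $D\le d^2$. By Theorem 1, there is a separable state $\tau$ with $\|J-\tau\|\le\|J-\tau\|_1\le\delta_t$.

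Gurvits and Barnum [20] proved that a bipartite operator $I+X$ is separable whenever $X$ is Hermitian and has Hilbert–Schmidt norm at most $1$. Since $p/D\ge\delta_t$, the state
$$
(1-p)J+\frac pD I=(1-p)\tau+\Big[\frac pD I+(1-p)(J-\tau)\Big]
$$
is separable. It is the Choi state of $(1-p)\Theta+p\Delta$, so this channel is EB. Its diamond distance from $\Theta$ is at most $2p$. $\square$

### Proof of Corollary 3

Write $\mathrm{Ad}_R(X)=RXR^*$. Each $\omega_s$ is the Choi matrix of a completely positive, 2-copositive map. This class is stable under composition with maps $\mathrm{Ad}_R$ on either side.

Decompose each $M_s$ into positive operators of rank one. Contracting two neighbouring Choi matrices with such an operator composes the two maps, with some $\mathrm{Ad}_R$ in between. By convexity, it therefore suffices to treat the normalized Choi matrix of a nonzero composition $\Psi_t\cdots\Psi_1$ of completely positive, 2-copositive maps.

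Put $P_t=I$ and $P_{s-1}=\Psi_s^*(P_s)$. By adding a small multiple of $\Delta$ to each map and passing to the limit, we may assume that all $P_s$ are invertible. Then
$$
\Phi_s=\mathrm{Ad}_{P_s^{1/2}}\circ\Psi_s\circ\mathrm{Ad}_{P_{s-1}^{-1/2}}
$$
is a 2-copositive channel, and
$$\Psi_t\cdots\Psi_1=\Phi_t\cdots\Phi_1\circ\mathrm{Ad}_{P_0^{1/2}} .$$
So the normalized Choi matrix is the output of $\mathrm{id}\otimes\Phi_t\cdots\Phi_1$ on a pure state, and Theorem 1 applies. $\square$

## References

1. E. Størmer, *Separable states and positive maps*, J. Funct. Anal. 254 (2008).
2. M. Christandl, A. Müller-Hermes, M. M. Wolf, *When do composed maps become entanglement breaking?*, Ann. Henri Poincaré 20 (2019).
3. OpenAI, *Entanglement with zero distillable secret key in local dimension ten*, preprint (2026), github.com/openai/math.
4. M. Kennedy, N. Manor, V. Paulsen, *Composition of PPT maps*, Quantum Inf. Comput. 18 (2018).
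5. M. Rahaman, S. Jaques, V. Paulsen, *Eventually entanglement breaking maps*, J. Math. Phys. 59 (2018).
6. E. Hanson, C. Rouzé, D. Stilck França, *Eventually entanglement breaking Markovian dynamics: structure and characteristic times*, Ann. Henri Poincaré 21 (2020).
7. S.-J. Park, *Every PPT channel has finite entanglement breaking index*, arXiv:2608.13551.
8. D. Turturean, N. Bao, *Entanglement breaking after 2(d−1) PPT maps*, preprint (2026).
9. A.-X. Liu, C.-F. Qiao, *A qubit forbids entanglement swapping between PPT links*, preprint (2026).
10. S. Lee, *Every two-ququart PPT state has Schmidt number at most three*, arXiv:2612.11228.
11. S. Das, S. Bäuml, K. Horodecki, *The composition of any two PPT channels is key breaking*, arXiv:2612.02372.
12. J. An, S. Lee, *Beyond the positive partial transpose squared conjecture: the qutrit case*, arXiv:2607.15947.
13. I. Faisal, *Bound entanglement with negative partial transpose exists in every local dimension at least three*, arXiv:2611.34921.
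14. P. Rungta, V. Bužek, C. Caves, M. Hillery, G. Milburn, *Universal state inversion and concurrence in arbitrary dimensions*, Phys. Rev. A 64 (2001).
15. S. Beigi, P. Shor, *Approximating the set of separable states using the positive partial transpose test*, J. Math. Phys. 51 (2010).
16. M. M. Wilde, *Recoverability in quantum information theory*, Proc. R. Soc. A 471 (2015).
17. P. Raghavendra, N. Tan, *Approximating CSPs with global cardinality constraints using SDP hierarchies*, SODA 2012.
18. F. Brandão, A. Harrow, *Quantum de Finetti theorems under local measurements with applications*, STOC 2013.
19. R. Eldan, *Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation*, Probab. Theory Related Fields 176 (2020).
20. L. Gurvits, H. Barnum, *Largest separable balls around the maximally mixed bipartite quantum state*, Phys. Rev. A 66 (2002).
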